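# Shortest Watchman Routes in Subcubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A watchman route of a simple $n$-gon is a closed curve from which the whole polygon is seen. The best known exact algorithms find a shortest route in $O(n^3)$ time if it must pass through a given boundary point, and in $O(n^4)$ time otherwise. We improve these bounds to $O(n^2\log^2 n)$ deterministic time and $O(n^{5/2}\log^3 n)$ expected time, respectively.

## 1. Introduction

The watchman route problem was introduced by Chin and Ntafos [7, 8]. In the *anchored* version the route must pass through a given boundary point. In the *floating* version it is unrestricted. The known bounds for simple polygons are as follows.

| | Anchored | Floating |
|---|---|---|
| Tan, Hirata, Inagaki [16]; Carlsson, Jonsson, Nilsson [5] (1999) | $O(n^4)$ | $O(n^6)$ |
| Tan [15] (2001) | | $O(n^5)$ |
| Dror, Efrat, Lubiw, Mitchell [9] (2003) | $O(n^3\log n)$ | $O(n^4\log n)$ |
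| Tan, Jiang [17] (2017) | $O(n^3)$ | $O(n^4)$ |
| **This paper** | $O(n^2\log^2 n)$ | $O(n^{5/2}\log^3 n)$ expected |

The exponents 3 and 4 have stood since 2003. The bounds of [17] are listed as the best known in [14] and are the ones used in 2026 [4]. We show that both versions can be solved in truly subcubic time. Our model is the real RAM with square roots.

**Theorem 1.** Let $P$ be a simple polygon with $n$ vertices, no three of them collinear.

- (a) A shortest watchman route through a given point $s\in\partial P$ can be computed deterministically in $O(n^2\log^2 n)$ time.
- (b) A shortest floating watchman route can be computed by a Las Vegas algorithm in $O(n^{5/2}\log^3 n)$ expected time, and deterministically in $O(n^3\log^3 n)$ time.

A *chord* is a segment with its ends on $\partial P$ and its relative interior in the interior of $P$. A *pocket* is either of the two closed parts into which a chord divides $P$. Extending an edge beyond a reflex vertex gives a chord, and we associate with it the pocket containing that edge. A closed curve is a watchman route if and only if it meets all these pockets [8]. They can be found naively in $O(n^2)$ time. We assume non-collinearity only to invoke this criterion. Theorem 1 thus follows from the next result, which needs no general position assumption.

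**Theorem 2.** Given a simple $n$-gon and $O(n)$ pockets, a shortest closed curve meeting all the pockets, anchored or floating, can be computed within the bounds of Theorem 1.

**Method and credit.** Ahn, Oh, Schlipf, Stehn and Strash [1] solve the quickest pair-visibility problem by rotating a line of sight about a pivot. For their query version, monotonicity lets them binary search the events of the rotation without listing them. Section 3.5 has a similar search, for a line of sight that is reflected by chords.

The distance functions $f_i$ below, and the distinction between reflecting and passing through, come from Dror et al. [9]. Skipping the regions that already contain a point also appears in [6]. Unfolding reflections is classical [8]. Section 3.5 is in the spirit of parametric search [13], and Section 4 uses Aldous's scheme of sampling and then descending [2].

There are three new ingredients.

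1. A single reflected ray determines on which side of a given point an optimum lies, provided we know one bit for each relevant crossing of two chords (Lemma 6).
2. There may be quadratically many such bits, but along each chord they form two monotone sequences. So $O(\log n)$ rays per chord determine them all (Lemma 7).
3. A logarithmic number of fixed-endpoint computations either solves the floating problem or finds a better member of a fixed set of $O(n)$ candidates (Lemma 8).

## 2. Preliminaries

Let $\pi(x,y)$ be the geodesic from $x$ to $y$ in $P$, and $d(x,y)$ its length. Directions are unit vectors, and $S^\circ$ is the relative interior of a segment $S$. We use four standard facts.

**(G1)** The space $(P,d)$ is CAT(0) [3]. In particular, $d(\gamma(\tau),\gamma'(\tau))$ is convex in $\tau$ for constant-speed geodesics $\gamma,\gamma'$. Pockets are geodesically convex, and geodesics bend only at vertices of $P$. At an interior point $y\ne x$, the function $d(x,\cdot)$ is differentiable, and its gradient is minus the initial direction of $\pi(y,x)$.

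**(G2)** (Funnels [10].) Let $S\subset P$ be a segment and $y\notin S$ an interior point of $P$. As $q$ runs along $S$, the initial direction of $\pi(y,q)$ turns monotonically through an angle less than $\pi$. Each direction strictly between the two extremes is that of a segment $yq\subset P$ with $q\in S^\circ$.

**(G3)** (Shortest path maps [10, 12].) For a fixed $x$, after $O(n\log n)$ preprocessing, the first segment of $\pi(y,x)$ can be found with $O(\log n)$ side-of-line tests on $y$. The map divides any chord into $O(n)$ intervals, on each of which $d(y,x)=|y-o|+\lambda$. Here $\lambda$ is a constant and $o$ is $x$ or a vertex of $P$.

**(G4)** (Geodesic hulls [18].) Let $Z$ be a finite set of interior points in general position. The directed boundary of its geodesic convex hull consists of the paths $\pi(p,q)$, with $p,q\in Z$, whose extension to $\partial P$ has $Z$ on its closed left side. This boundary is no longer than any closed curve in $P$ through $Z$.

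Parametrize $\partial P$ counterclockwise by $\mathbb R/\mathbb Z$, and identify boundary points with their parameters. Pocket $H_i$ has boundary arc $[a_i,b_i]$, where $a_i<b_i<a_i+1$. Its chord $c_i$ is directed from $a_i$ to $b_i$ and has direction $e_i$, so $H_i$ lies on its right.

Discard duplicates, and discard every pocket that contains another. The remaining $k=O(n)$ arcs are not nested, so they can be numbered with

$$a_1<\dots<a_k<a_1+1,\qquad b_1<\dots<b_k<b_1+1. \tag{1}$$

Cyclic shifts and subsequences of the pockets also satisfy (1).

A *tour* is a tuple $X=(x_1,\dots,x_k)$ with $x_i\in H_i$. Its *legs* are the paths $\pi(x_i,x_{i+1})$, with indices modulo $k$, and $F(X)$ is their total length. By (G1), interpolating two tours coordinatewise along geodesics gives tours, and $F$ is convex along the interpolation.

It is well known that pockets may be visited in boundary order [5, 8, 9]. We prove the exact form we need.

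**Lemma 3.** If a closed curve $W$ meets all pockets, some tour has length at most $|W|$. If $W$ also contains $s\in\partial P$, then some closed path from $s$ of length at most $|W|$ visits the pockets not containing $s$ in boundary order from $s$.

*Proof.* Choose a point of $W$ in each pocket. Perturb these points into the interiors of their pockets. Do this so that the resulting set $Z$ is generic: no line through a point of $Z$ contains two further points that are in $Z$ or are vertices. By (G4) and compactness, it suffices to find a tour no longer than the hull boundary of $Z$.

For $0\le r<1/2$, let $D(\mu,r)$ be the closed region between the arc $[\mu-r,\mu+r]$ and the geodesic joining its ends. Nested arcs give nested regions. Let $r(\mu)$ be the least $r$ for which $D(\mu,r)$ meets $Z$, and let $Z(\mu)$ be the intersection. It lies on the bounding geodesic. The function $r(\mu)$ is 1-Lipschitz, so $Z(\mu')\subseteq Z(\mu)$ for $\mu'$ near $\mu$.

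By genericity, $|Z(\mu)|\le2$. Suppose the geodesic passes through $p\in Z$ and then $q\in Z$. Then $\pi(p,q)$ is a directed hull edge. Its extension to $\partial P$ is unique, again by genericity, so $(p,q)$ determines $\mu$.

We can therefore select $x(\mu)\in Z(\mu)$ to be piecewise constant, with at most one jump for each directed hull edge, and that jump joins the ends of the edge. The midpoints $\mu_i=(a_i+b_i)/2$ are in cyclic order. Also $x(\mu_i)\in H_i$, because $H_i=D(\mu_i,(b_i-a_i)/2)$ meets $Z$. By the triangle inequality, these points form the required tour.

For the second claim, delete the pockets containing $s$. Glue a tiny triangle to $\partial P$ near $s$, away from the remaining arcs, and treat it as one more pocket. Apply the first claim and let the triangle shrink to $s$. ∎

## 3. Fixed endpoints

**Proposition 4.** Given any $s,t\in P$ and $O(n)$ pockets satisfying (1), a shortest path from $s$ to $t$ visiting $H_1,\dots,H_k$ in order can be computed, with its visiting points, in $O(n^2\log^2 n)$ time.

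Together with Lemma 3, this proves the anchored case of Theorem 2. The rest of this section proves the proposition.

### 3.1 Distance functions

Define

$$f_0(x)=d(s,x),\qquad f_i(x)=\min_{q\in H_i}\big(f_{i-1}(q)+d(q,x)\big).$$

We want a path attaining $f_k(t)$. By induction and (G1), each $f_i$ is geodesically convex and 1-Lipschitz. Hence $f_i\ge f_{i-1}$, with equality on $H_i$.

Let $g_i$ be the restriction of $f_i$ to $c_i$, viewed as a convex function of arc length in direction $e_i$. Write $\partial g_i(y)$ for its interval of subgradients at $y$. Every path leaving $H_i$ meets $c_i$, so

$$f_i(x)=\min_{q\in c_i}\big(g_i(q)+d(q,x)\big)\qquad\text{for }x\notin H_i. \tag{2}$$

Call a minimizer in (2) a *predecessor* of $x$ on $c_i$.

**Lemma 5.** Suppose $y$ is interior to $P$, $q\ne y$, and $f_j(y)=f_j(q)+d(q,y)$. Then $f_j$ is differentiable at $y$ with gradient $-v$, where $v$ is the initial direction of $\pi(y,q)$.

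*Proof.* Near $y$, the function $f_j$ is convex in the ordinary sense. It is bounded above by $f_j(q)+d(q,\cdot)$, with equality at $y$. A convex function touched from above by a differentiable function is differentiable at that point, with the same gradient. ∎

### 3.2 Pieces and windows

For $y\in c_i^\circ$, consider the largest $j<i$ with $y\notin H_j$, taking $j=0$ if there is none. The *piece* $J_{ij}$ is the set of points of $c_i^\circ$ with this index $j$. Thus

$$g_i\ge f_j\text{ on }c_i,\qquad g_i=f_j\text{ on }J_{ij}. \tag{3}$$

If $c_j$ crosses $c_i$, at a point $z_{ij}$ interior to both, then $H_j\cap c_i^\circ$ runs from $z_{ij}$ (included) to one end of $c_i$. Otherwise $H_j\cap c_i^\circ$ is empty or all of $c_i^\circ$.

So the pieces are intervals, possibly single points. They are peeled off the ends of $c_i^\circ$ as we intersect it with $H_{i-1},H_{i-2},\dots$ in turn. We compute and store the pieces of all chords, in sorted order, in $O(n^2)$ time.

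Let $J_{ij}$ be nonempty with $j\ge1$. A *window* $S_{ij}$ is a closed subsegment of $c_j$ that

- lies on one closed side of the chord $c_i$, and
- contains a predecessor of every $y\in J_{ij}$.

If the chords do not cross, take $S_{ij}=c_j$.

If they cross at $z=z_{ij}$, let $w_{ij}$ be the direction along $c_i$ from $J_{ij}$ towards $z$. For **every** $y\in J_{ij}$, the subdifferential at $z$ of the convex function $g_j+d(\cdot,y)$ on $c_j$ is the same interval,

$$\Delta_{ij}=\partial g_j(z)+\langle w_{ij},e_j\rangle .$$

Consequently,

$$\max\Delta_{ij}\ge0\ \Rightarrow\ \overline{a_jz}\text{ is a window},\qquad \min\Delta_{ij}\le0\ \Rightarrow\ \overline{zb_j}\text{ is a window}. \tag{4}$$

One bit therefore specifies a window.

### 3.3 Testing with one ray

For $y\in c_i^\circ$ and a direction $w$, the procedure $\mathrm{Test}(i,y,w)$ returns a sign. It may return $+$ only if $\partial g_i(y)+\langle w,e_i\rangle$ contains a number $\ge0$. It may return $-$ only if this set contains a number $\le0$.

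Suppose $\varphi$ is convex on $c_i$ and $\varphi'(y)=\langle w,e_i\rangle$. Then $+$ certifies that $g_i+\varphi$ is nondecreasing after $y$, and $-$ certifies that it is nonincreasing before $y$. Either way, we learn a closed side of $y$ that contains a minimizer.

We precompute the shortest path maps of $s$ and of all chord endpoints, in $O(n^2\log n)$ time.

**Lemma 6.** Given the windows $S_{i'j}$ for all $i'\le i$, $\mathrm{Test}(i,y,w)$ can be answered in $O(n\log n)$ time.

*Proof.* Find the piece $J_{ij}$ containing $y$. By (3), any subgradient of $f_j|_{c_i}$ at $y$ belongs to $\partial g_i(y)$. If $j=0$, we read one off the map of $s$, or use $0$ if $y=s$, and answer directly.

Otherwise let $S=S_{ij}$. We have $y\notin S$, because $y\notin H_j$. For $q\in S$, let $\theta(q)\in[0,\pi]$ be the angle between $e_i$ and the initial direction of $\pi(y,q)$. All these geodesics stay on one closed side of $c_i$, so $\theta$ is monotone by (G2).

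Reflect $w$ in $c_i$ if necessary, so that it points to that side. This preserves $\langle w,e_i\rangle=\cos\alpha$, where $\alpha\in[0,\pi]$. By Lemma 5, every predecessor $q^*\in S$ of $y$ satisfies

$$\cos\alpha-\cos\theta(q^*)\ \in\ \partial g_i(y)+\langle w,e_i\rangle .$$

It therefore suffices to certify $\alpha\le\theta(q^*)$ or $\alpha\ge\theta(q^*)$ for some such $q^*$.

Compute $\theta$ at the two ends of $S$. Each end is a chord endpoint or lies on $c_i$, so this takes $O(\log n)$ time. If $\alpha$ is not strictly between the two values, we are done.

Otherwise, by (G2), the ray from $y$ in direction $w$ reaches a point $y'\in S^\circ$ within $P$. The derivative of $d(\cdot,y)$ along $c_j$ at $y'$ is $\langle w,e_j\rangle$. So $\mathrm{Test}(j,y',w)$ identifies a closed side of $y'$ in $S$ that contains a predecessor. Since $\theta$ is monotone and $\theta(y')=\alpha$, this gives the comparison.

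Each level takes $O(\log n)$ time and makes at most one recursive call, with a smaller index. ∎

### 3.4 The windows are monotone

Fix $i$ and an end $p\in\{a_i,b_i\}$. Let $\mathcal L_p$ be the increasing list of indices $j<i$ such that $J_{ij}\ne\emptyset$, $c_j$ crosses $c_i$, and $p\in H_j$. Every piece of $c_i$ that needs a bit belongs to one of these two lists.

**Lemma 7.** Let $j<j'$ be consecutive in $\mathcal L_p$.

- (i) If $\min\Delta_{ij}\le0$, then $\max\Delta_{ij'}\le0$.
- (ii) If $\max\Delta_{ij}<0$, then $\max\Delta_{ij'}<0$.

*Proof.* Write $z=z_{ij}$ and $z'=z_{ij'}$. Both $w_{ij}$ and $w_{ij'}$ equal the direction $w$ along $c_i$ towards $p$.

*First, $z'\in J_{ij}$.* In the peeling process, $H_{j'}$ removes a nonempty part and leaves a nonempty interval. The end of that interval farther from $p$ is therefore $z'$, and it is included. A pocket with index strictly between $j$ and $j'$ cannot remove everything, because $J_{ij}\neq\emptyset$. It is not in $\mathcal L_p$, so it can only remove a part at the end nearer to $p$. Thus $z'$ survives until $H_j$ removes a nonempty part at the far end, and that part contains $z'$. In particular, $z$ lies strictly between $p$ and $z'$.

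*Second, $\overline{zb_j}\subset H_\ell$ for $j<\ell\le j'$.* Using (1):

- if $p=a_i$, then $p\in H_j$ gives $a_\ell<a_i\le b_j<b_\ell$;
- if $p=b_i$, then $p\in H_{j'}$ gives $a_\ell\le a_{j'}\le b_i-1<b_j<b_\ell$.

In both cases $H_\ell$ contains $p$ and $b_j$. It also contains $z'$, because $z'\in J_{ij}$. By convexity it contains $z$, and hence $\overline{zb_j}$.

Now assume $\min\Delta_{ij}\le0$. By (4), $z'$ has a predecessor $q\in\overline{zb_j}$. Under the hypothesis of (ii), $q\ne z$. The two facts above give

$$f_{j'}(z')=f_j(z')=f_j(q)+d(q,z')=f_{j'}(q)+d(q,z').$$

Also $q\neq z'$, since $z'\notin H_j$. Let $v$ be the initial direction of $\pi(z',q)$. By Lemma 5,

$$\Delta_{ij'}=\{\langle w-v,\,e_{j'}\rangle\}.$$

The vector $w$ points to the right of both $e_j$ and $e_{j'}$. Hence $b_j$ and $b_{j'}$ lie on the same side of $c_i$. By convexity, $\pi(z',q)$ lies on that closed side and in $H_{j'}$. So $v$ lies in the sector of angle less than $\pi$ bounded by $w$ and $e_{j'}$. It follows that $\langle v,e_{j'}\rangle\ge\langle w,e_{j'}\rangle$, which proves (i).

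Equality requires $v=w$. In that case the geodesic runs along $c_i$ to $z$ and then follows $c_j$ to $q$. It cannot bend at the interior point $z$, so $q=z$. This proves (ii). ∎

We compute the windows for $i=1,\dots,k$ in turn. In each list $\mathcal L_p$, call $\mathrm{Test}(j,z_{ij},w_{ij})$ for the median undecided index $j$. This call uses only windows that are already known.

- If the answer is $-$, then by (i) and (4), the half-chord ending at $b$ is a window for $j$ and for all later indices.
- If the answer is $+$, then by the contrapositive of (ii) and by (4), the half-chord starting at $a$ is a window for $j$ and for all earlier indices.

Each call decides half of the undecided indices. All windows are thus found with $O(n\log n)$ tests, in $O(n^2\log^2 n)$ time.

### 3.5 Recovering the path

We now find a path attaining $f_i(x)$, starting with $(x,i)=(t,k)$. We do so by rotating a reflected line of sight about a pivot $o$.

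A *state* $(j,I,o,\lambda)$ consists of an index $1\le j\le i$, a nondegenerate closed segment $I\subset c_j$, a point $o$ of the plane and a number $\lambda$, with two properties.

- **(S1)** For each $y\in I$ we can output a path from $y$ to $x$ of length $|y-o|+\lambda$ that visits $H_j,\dots,H_i$ in order.
- **(S2)** $f_i(x)=\min_I h$, where $h(y)=g_j(y)+|y-o|+\lambda$.

Given $O(n)$ *event* points on $I$, we can *narrow* $I$ so that $I^\circ$ contains no event and (S2) still holds. This is a binary search using $O(\log n)$ tests, with $w$ the direction of $y-o$.

**Starting.** Take the largest $j\le i$ with $x\notin H_j$. If there is none, output $\pi(s,x)$ and stop. Otherwise $f_i(x)=f_j(x)$. Binary search for a minimizer of (2) among the intervals that (G3) gives for $x$ on $c_j$. This yields a state.

Whenever we identify a minimizer $y$ of $h$, we output the path from (S1) and start again with $(y,j-1)$.

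**A round.** Each round either identifies a minimizer or produces a state with a smaller index.

*Step 1.* Suppose $o$ is on the line of $c_j$. This will happen only in a starting state, where $o\notin I^\circ$. Since $g_j$ is 1-Lipschitz, the end of $I$ nearest to $o$ is a minimizer.

*Step 2.* Otherwise narrow $I$ until $I^\circ$ lies in a single piece $J_{j\ell}$. If $\ell=0$, narrow it further using the map of $s$. Then $h$ is a constant plus a sum of two Euclidean distances, and we minimize it directly.

*Step 3.* If $\ell\ge1$, let $S=S_{j\ell}$. For $y\in I$, let $\rho(y)$ be the ray from $y$ pointing away from $o$. Reflect $o$ in the line of $c_j$ if necessary, so that these rays enter the side containing $S$. This does not change $h$. Narrow $I$ until no ray $\rho(y)$ with $y\in I^\circ$ contains a vertex of $P$ or an end of $S$.

*Step 4.* Run the test at the two points of $I$ at infinitesimal distance $\varepsilon>0$ from its ends. This costs the same as an ordinary test, for the following reason. At every level of the recursion, the ray lies on a line through isometric images of $o$ and of the test point. Each branch therefore depends on the sign of a rational function of $\varepsilon$ of bounded degree, and we determine that sign as $\varepsilon\to0^+$ in constant time.

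The answers may show that an end of $I$ is a minimizer. If not, $h$ is nonincreasing near the first end and nondecreasing near the second. It then has a minimizer $y^*\in I^\circ$.

*Step 5.* In this last case, let $q\in S$ be a predecessor of $y^*$. By (3), Lemma 5 and $h'(y^*)=0$, the initial direction of $\pi(y^*,q)$ and the direction of $\rho(y^*)$ have the same component along $e_j$. They point to the same side, so they coincide. The ray contains no vertex, so the geodesic is straight. Thus $\rho(y^*)$ reaches $S$ within $P$.

The set of $y\in I$ whose ray reaches $S$ within $P$ is closed. It is also open in $I^\circ$: by Step 3, such a ray meets $S^\circ$ transversally and stays in the interior of $P$ until then. So this set is all of $I$.

Let $I'\subset S$ be the central projection of $I$ from $o$. We claim that $(\ell,I',o,\lambda)$ is a state. For (S1), prepend the segment from $y'\in I'$ to the corresponding $y\in I$. The point $y$ lies in $H_{\ell+1},\dots,H_j$, and $|y'-y|+|y-o|=|y'-o|$. For (S2), every $y'\in I'$ gives a feasible path, and $y'=q$ gives an optimal one. By transversality, $o$ is not on the line of $c_\ell$. Computing $I'$ does not require knowing $y^*$.

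**Time.** The index decreases from each round to the next, also across restarts. So there are at most $k$ rounds, each taking $O(n\log^2 n)$ time. This proves Proposition 4. ∎

## 4. The floating problem

By Lemma 3, we must minimize $F$ over all tours. We may assume $k\ge2$.

Let $B_i$ consist of the ends of $c_i$ and its crossings with other chords. The components of $c_i\setminus B_i$ are the *elementary intervals*. Each pocket either contains such an interval, together with its ends, or is disjoint from it.

For $y\in c_i$, let $G_i(y)$ be the least length of a tour with $x_i=y$. This function is convex, and Proposition 4 evaluates it.

There are $O(n)$ *candidates*, each with a *value*.

- Each vertex $p$ of $P$ is a candidate. Its value is the least length of a closed curve through $p$ that meets all pockets.
- Each index $i$ is a candidate. Its value is $\min_{z\in B_i}G_i(z)$.

In $O(n^2\log^3 n)$ time we can *evaluate* a candidate, that is, find its value and a tour of at most that length. For an index, use binary search on $B_i$, comparing $G_i$ at consecutive points. For a vertex $p$, use the anchored algorithm and put $x_j=p$ for the pockets containing $p$. These pockets are cyclically consecutive by (1).

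Call a tour *blocked* if a leg contains a vertex of $P$, or if $x_j\in B_j$ for some $j$. A blocked tour exhibits a candidate whose value is at most the length of the tour.

**Lemma 8.** Given a tour $X$ of length $L$, in $O(n^2\log^3 n)$ time we can find either an optimal tour or a candidate of value less than $L$.

*Proof.* We stop whenever we meet a tour of length zero, or a blocked tour of length less than $L$.

**Step 1: obtain a strictly shorter tour.** Choose a point $m$, not a vertex of $P$, in the relative interior of a segment of a leg of $X$. Use Proposition 4 to find a shortest closed path from $m$ that visits the pockets in cyclic order, starting after this leg. We claim that it is shorter than $L$ unless $X$ is optimal.

Suppose $X$ is not optimal, and interpolate from $X$ towards a shorter tour. By convexity, $F(X^\tau)\le L-c\tau$ for some $c>0$. Take a disk $D$ centred at $m$ that contains no vertex and neither end of the leg, and such that $D\cap P$ is convex. By (G1), for small $\tau$ the corresponding leg of $X^\tau$ crosses $D$ in a straight segment at distance $O(\tau)$ from $m$. Replacing that segment by two radii adds only $O(\tau^2)$ to the length. This proves the claim.

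So either $X$ is optimal, or, after dropping $m$, we have a tour of length less than $L$.

**Step 2: choose a base chord.** We modify this tour without lengthening it. Maintain $x_1=\dots=x_{i-1}=x$, starting with $i=2$.

- If $x\in H_i$, set $x_i=x$ and increase $i$.
- Otherwise move $x_i$ back to the first point $y$ of $\pi(x,x_i)$ in $H_i$, so that $y\in c_i$. If $y\in H_1\cap\dots\cap H_{i-1}$, move $x_1,\dots,x_{i-1}$ to $y$ and increase $i$. If not, halt.

If we never halt, the length becomes zero. Otherwise let $\ell<i$ be the largest index with $y\notin H_\ell$. Then $x_\ell=x\notin H_i$.

Evaluate candidate $i$. If its value is less than $L$, we are done, so assume it is not. Then $y$ lies in an elementary interval $I$ of $c_i$. This interval is disjoint from $H_\ell$ and contained in $H_{\ell+1},\dots,H_i$. We claim:

$$\text{every tour of length less than }L\text{ with }x_i\in c_i\text{ has }x_i\in I\text{ and }x_\ell\notin H_i. \tag{5}$$

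These tours form a connected set, by interpolation, and the set includes the current tour. None of them has $x_i\in B_i$, so all have $x_i\in I$.

None of them has $x_\ell\in c_i$ either. Otherwise the segment $x_\ell x_i$ would contain an end $z$ of $I$. Moving $x_{\ell+1},\dots,x_i$ to $z$ would then give $G_i(z)<L$, a contradiction. Hence $x_\ell$ stays on one side of $c_i$ throughout the set, which proves (5).

**Step 3: obtain a billiard path.** Compute a tour attaining $G_i(y)<L$, and normalize it as follows. First set $x_{i+1},x_{i+2},\dots$ equal to $y$ for as long as their pockets contain $y$. Then process the remaining indices $j$ backwards, starting from $i-1$.

- If $x_{j+1}\in H_j$, set $x_j=x_{j+1}$.
- Otherwise move $x_j$ to the last point of $\pi(x_j,x_{j+1})$ in $H_j$. This point lies on $c_j$, and we call it a *contact*.

None of these changes increases the length.

If the tour is not blocked, it is a closed polygon $y,q_1,\dots,q_r,y$ in the interior of $P$. Here the $q_a\in c_{j_a}$ are the contacts, and $j_r=\ell$. Consecutive vertices are distinct by construction. The edge leaving $q_a$ points strictly out of $H_{j_a}$.

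The points merged into $q_a$ can slide together in its elementary interval. By optimality, the two edges at $q_a$ therefore have equal components along $c_{j_a}$. So the polygon either passes straight through that chord or reflects off it, and both edges are transversal to it. In particular, consecutive vertices lie on different chords.

**Step 4: slide the base point.** Let $R_a$ be the reflection in the line of $c_{j_a}$ if the polygon reflects at $q_a$, and the identity otherwise. Put $M_a=R_1\cdots R_a$, with $M_0$ the identity, and $M=M_r$. The maps $M_0,\dots,M_r$ unfold the successive edges onto the segment from $y$ to $My$.

Move a point $y'$ from $y$ towards a minimizer on $\bar I$ of the convex function

$$\Lambda(y')=|My'-y'|.$$

Folding back the segment from $y'$ to $My'$ gives a moving polygon, whose vertices are rational functions of $y'$ of bounded degree. Continue as long as these open conditions hold:

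- every vertex stays in its elementary interval;
- every edge has positive length and is transversal to the chords at its contacts;
- every edge stays in the interior of $P$.

During this motion the polygon is a tour of length $\Lambda(y')<L$, and each edge leaving a contact still points out of its pocket.

Suppose a condition fails. The limiting polygon at the first failure is a tour of length less than $L$. We claim that it is blocked. This is clear if a vertex has reached an end of its interval, so assume none has. Consecutive vertices lie on different chords and not at crossings, so they are distinct. If an edge lies along the chord of one of its ends, its other end is not on that chord, so the edge touches $\partial P$. Thus in every case some edge touches $\partial P$. Its ends are interior to $P$, so it contains a vertex of $P$. This proves the claim.

The first failure can be found in $O(n^2)$ time. Either $y'$ reaches an end of $I$, or $y'$, $My'$ and $M_ap$ become collinear, where $p$ is a vertex of $P$ or an end of the interval of $q_a$. These are $O(n^2)$ equations of degree at most two. For each root we check in constant time whether $p$ lies on the corresponding edge. An equation that holds identically can be ignored, since $p$ can then enter the edge only through one of its ends.

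**Step 5: certify optimality.** Suppose no condition fails. We then reach a tour $Y=(x_j)$ whose base point lies in $I$ and satisfies $\Lambda'=0$. This equation says that the two edges at the base point have equal components along $c_i$.

Between cyclically consecutive indices among $i,j_1,\dots,j_r$, exactly one leg has positive length. Assign its direction to all legs in that range, and write $u_j$ for the direction assigned to the leg from $x_j$ to $x_{j+1}$. We claim that $u_{j-1}-u_j$ is zero, or else $x_j\in c_j^\circ$ and $u_{j-1}-u_j$ is a positive multiple of the normal pointing into $H_j$.

Only the contacts and the base need checking. At these points the tangential components agree, so the normal components are equal or opposite. At a contact, the claim holds because the outgoing edge points out of the pocket. At the base, the incoming edge starts at $x_\ell$, which is outside $H_i$ by (5). Its inward normal component is therefore nonnegative, and the claim holds there too.

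Now interpolate from $Y$ towards any other tour. For small $\tau$,

$$F(Y^\tau)\ \ge\ \sum_j\langle u_j,\,x^\tau_{j+1}-x^\tau_j\rangle\ =\ F(Y)+\sum_j\langle u_{j-1}-u_j,\,x_j^\tau-x_j\rangle\ \ge\ F(Y).$$

By convexity, $Y$ is optimal.

In total we used $O(\log n)$ calls to Proposition 4 and $O(n^2\log n)$ further time. ∎

**Proof of the floating case of Theorem 2.** Let $N=O(n)$ be the number of candidates. Evaluate a uniformly random set of $\lceil\sqrt N\rceil$ of them, and take the tour of one with least value. Apply Lemma 8 to this tour. If it returns a candidate, evaluate that candidate and repeat with its tour.

The values strictly decrease, so the process ends with an optimal tour. The number of repetitions is at most the number of candidates whose value is below the best sampled value. The expectation of this number is at most $N/(\lceil\sqrt N\rceil+1)\le\sqrt N$. The expected running time is therefore

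$$O(\sqrt n\cdot n^2\log^3 n)=O(n^{5/2}\log^3 n).$$

Starting from an arbitrary candidate instead gives at most $N$ repetitions, and hence the deterministic bound $O(n^3\log^3 n)$. This completes the proofs of Theorems 2 and 1. ∎

## 5. A consequence, and what remains open

The travelling salesman problem for $n$ lines in the plane was solved by reduction to floating watchman routes [11], which gives $O(n^4)$ time with [17].

**Corollary 9.** A shortest closed curve meeting $n$ given lines in the plane can be computed in $O(n^{5/2}\log^3 n)$ expected time.

*Proof.* The case where all lines are parallel is trivial. Otherwise let $L$ be the length of any feasible curve. An optimal curve stays within distance $L$ of each of two crossing lines, so it lies in a known parallelogram. Let $P$ be a square that contains this parallelogram and whose interior meets every line. A closed curve in $P$ meets a line if and only if it meets both pockets of that line. Apply Theorem 2. ∎

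We do not claim that these bounds are optimal. It remains open whether the floating problem can be solved in near-quadratic time, and whether the anchored problem can be solved in subquadratic time.
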